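\documentclass{article}
\usepackage{amssymb,amsmath,titlesec}

\titleformat{\section}[block]
  {\sc\large\filcenter}
  {\S\thesection.}{.5em}{}
\titleformat{\subsection}[runin]
  {\normalfont\bfseries}
  {\thesubsection.}{.5em}{}
\numberwithin{equation}{section}

\newcommand{\stmt}[2]{\begin{equation}\label{#1}\parbox{0.86\textwidth}{\itshape #2}\end{equation}}
\def\bb{\mathbb}
\def\mc{\mathcal}
\def\d{\partial}
\def\dbar{\bar\partial}
\def\CDO{\mc{D}^{\mathrm{ch}}}
\def\E{\mc{E}}
\def\V{\mc{V}}
\def\cS{\mc{S}}
\def\cA{\mc{A}}
\def\cM{\mc{M}}
\def\mV{\mathsf{V}}
\def\mS{\mathsf{S}}
\def\Tr{\operatorname{Tr}}
\def\dv{\operatorname{div}}
\def\Sym{\operatorname{Sym}}
\def\ind{\operatorname{ind}}
\def\chr{\operatorname{char}}

\title{\sf THE WITTEN GENUS AND A CHIRAL DIRAC COMPLEX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cheung interpreted the Witten genus of certain complex manifolds as the character of a chiral Dolbeault complex, and set the goal of reaching string manifolds. This article gives an interpretation by chiral differential operators for every rationally string manifold. Section 2 constructs a sheaf of chiral differential operators with real fermions and its spinor module, and determines exactly when they exist. In section 3, a Dirac operator is obtained as the zero mode of a field of weight $3/2$. It is Fredholm in each weight, and on a string manifold its kernel represents the $KO[[q]]$-valued Witten genus. Section 4 contains the main result: a sheaf of dg conformal vertex algebras with a dg module that extends the Dirac complex and whose cohomology has the Witten genus as its character, up to a power of $\eta$. Section 5 recovers the chiral Dolbeault complex, and shows that on some string manifolds no algebra of chiral differential operators with an elliptic differential can take the place of the module.
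\end{abstract}

\section{Background \& Overview of the Paper}

Throughout, $M$ is a closed oriented Riemannian manifold of dimension $n$.

The Witten genus of $M$ is the power series
\[
W(M)=\int_M\hat A(TM)\,ch\Big(\bigotimes_{m\ge1}\Sym_{q^m}(TM\otimes\bb C)\Big)\cdot\prod_{m\ge1}(1-q^m)^n .
\]
It arose as the formal index of a Dirac operator on the loop space \cite{Witten}, and it is a modular form when $p_1(M)=0$ rationally \cite{Zagier}. For a string manifold it lifts to $\pi_n(\mathrm{tmf})$. The image of the lift in $KO_n[[q]]$ is given by the same formula, with the integral replaced by the $KO$-valued Dirac index \cite{AHR}.

Gorbounov, Malikov and Schechtman related $W(M)$ to vertex algebras. If $M$ is complex and its first two Chern classes vanish in a refined holomorphic sense, it carries a sheaf of chiral differential operators (CDOs) $\CDO_{M,\xi}$ whose cohomology has character $W(M)/\eta(q)^n$ \cite{GMS1}. The main result of Cheung's paper \cite{Ch1} is a fine resolution of this sheaf by differential graded (dg) conformal vertex algebras. It was intended as a first step towards string manifolds, by analogy with the passage from the Dolbeault complex to the Dirac operator. The hypotheses are restrictive. A K\"ahler manifold that satisfies them is finitely covered by a torus \cite{Yau}, so its Witten genus is zero.

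Cheung later rebuilt the resolution from smooth CDOs on a supermanifold and added a holomorphic vector bundle \cite{Ch2}, still over a complex manifold. The constructions of \cite{Costello,GGW,GuiLi} also have complex targets. For string manifolds, the closest work is \cite{Ch3}, where a spinor module over CDOs is obtained by semi-infinite cohomology and proposed as a basis for a geometric theory of the Witten genus. To our knowledge, no Dirac operator with an index theorem has been given in that setting. A different approach uses Fock bundles associated to $TM$ \cite{Taubes,Tamanoi,DLM,Villarreal}. It produces operators with the right index, and actions of vertex algebras on their kernels, but it works for any spin manifold and involves neither CDOs nor a trivialization of $p_1$. Fang and Qi \cite{FQ} realize Dirac operators on the lowest weight spaces of modules over a noncommutative variant of vertex algebras.

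Call $M$ \emph{rationally string} if $p_1(M)=0$ rationally and $w_2(M)$ is the reduction of a torsion integral class. The second condition provides a spinor bundle $S_M$ with flat determinant line, and hence a Dirac operator $D$. All string manifolds are rationally string. So are all almost complex manifolds with $c_1=c_2=0$ rationally. Our main result is the following (\S\ref{s.dg}-\S\ref{s.straight}).
\stmt{main}{Let $M$ be rationally string, with $n$ even. There is a fine sheaf of dg conformal vertex algebras $\cA$ of central charge $n+2$, and a fine sheaf of dg $\cA$-modules $\cM$, such that\\[2pt]
\textup{i.} their weight-zero components are $d:\E^0_M\to\E^1_M$ and $D:S_M^+\to S_M^-$ respectively;\\[2pt]
\textup{ii.} the module $H^*(\Gamma(\cM))$ over the conformal vertex superalgebra $H^*(\Gamma(\cA))$ has finite dimensional weight spaces and character $W(M)/\eta(q)^{n+2}$.}
Here $\E^p_M$ is the sheaf of smooth $p$-forms.\footnote{Tensoring $\cA$ and $\cM$ with a pair of symplectic fermions, which has central charge $-2$ and character $\eta(q)^2$, gives the central charge $n$ and the character $W(M)/\eta(q)^n$ of \cite{Ch1}.}

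The complex $\cM$ is built from a sheaf $\V$ of \emph{Clifford CDOs}, which are locally CDOs tensored with $n$ real fermions, and its \emph{spinor module} $\cS=\bigoplus_{k\ge0}\cS_k$. For even $n$, these two sheaves exist if and only if $M$ is rationally string (\S\ref{s.exist}, \S\ref{s.nec}, \S\ref{s.spinor}). The central step is an index theorem for them (\S\ref{s.element}-\S\ref{s.KO}).
\stmt{dirac}{There is a primary element $G\in\V(M)$ of weight $3/2$ whose zero mode $G_0$ restricts to $D$ on $\cS_0$. For any such $G$, the operator $G_0$ has finite dimensional kernel and cokernel on each $\Gamma(\cS_k)$, and
\[
\textstyle\sum_k q^{k-n/24}\ind\big(G_0:\Gamma(\cS_k^+)\to\Gamma(\cS_k^-)\big)=W(M)/\eta(q)^n .
\]
If $M$ is string, of any dimension, the construction has a real Clifford-linear form, and $\prod_m(1-q^m)^n\sum_kq^k[\ker G_0|_{\Gamma(\cS_k)}]$ is the Witten genus of $M$ in $KO_n[[q]]$.}
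The last assertion includes the mod $2$ invariants in dimensions $8l+1$ and $8l+2$. On the manifolds of \cite{Ch1}, the module $\cS$ can be taken to be a chiral Dolbeault complex, and the analogue of $\dbar+\dbar^*$ is an operator of the type $G_0$ (\S\ref{s.complex}).

One would like to have $\cM=\cA$ in (\ref{main}), as in the complex case. Within the theory of CDOs this is impossible (\S\ref{s.nogo}-\S\ref{s.example}).
\stmt{nogo}{Suppose a conformal sheaf of CDOs on a supermanifold with body $M$ has an odd weight-preserving derivation of square zero that is elliptic in weight zero. If the central charge is at least $n$, then $M$ admits a complex structure. In particular, there is a string $8$-manifold on which no such sheaf has cohomology with character $W(M)/\eta(q)^m$ for any $m\ge 8$.}

Several ingredients are borrowed. The gluing in section 2 is a real version of the calculations in \cite{GMS1,Ch1}, and we expect $\cS$ to agree with the spinor module of \cite{Ch3}, although we neither prove nor use this. Fields like $G$ occur in the chiral de Rham complex \cite{BHS} and in ambitwistor string theory \cite{MS,ACS}. The analysis rests on the idea of Douglis and Nirenberg \cite{DN} of giving the components of a system different orders. The differential in (\ref{main}) is modeled on the first term of the superstring BRST operator, with the ghost bosonized as in \cite{FMS}.

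The results have two limitations. First, the Virasoro algebra in (\ref{main}) acts on the kernel and cokernel of $G_0$ tensored with the Fock space of two auxiliary bosons. We do not claim that it acts on the kernel alone. Second, we do not deduce the modularity of $W(M)$ from the construction, and we do not reach the classes in $\pi_*(\mathrm{tmf})$ that vanish in $KO[[q]]$.

\section{Chiral Differential Operators with Real Fermions}

This section constructs the sheaves $\V$ and $\cS$ and identifies the obstructions to their existence.

\subsection{}\label{s.conv}
We follow \cite{Kac} for vertex superalgebras and allow half-integral weights. The translation operator is $\d$, and $[x_\lambda y]=\sum_{k\ge0}\lambda^kx_{(k)}y/k!$. The field of an element $x$ of weight $w$ is written $x(z)=\sum_m x_mz^{-m-w}$. The character of a module is the supertrace of $q^{L_0-c/24}$. Sheaves are graded, and the sheaf condition is imposed in each weight. Repeated indices are summed. Scalars are complex except in \S\ref{s.form}-\S\ref{s.KO}.

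\subsection{}\label{s.CDO}
We recall what is needed about CDOs from \cite{GMS1} and \cite[\S2.2-\S2.8, \S3.4]{Ch1}. The smooth version is in \cite[\S2]{Ch2}. For $U\subset\bb R^n$ open, with coordinates $b^i$,
\[
\CDO(U)=C^\infty(U)\otimes\bb C[a_{i,m},b^i_m:m<0],\qquad [a_{i,m},b^j_l]=\delta_i^j\delta_{m,-l},\qquad a_{i,0}=\d_i .
\]
The field of a function $f$ is given by Taylor's formula
\begin{equation}\label{taylor}
f(z)=\sum_I\frac{\d_If}{I!}\Big(\sum_{m\ne0}b_mz^{-m}\Big)^I .
\end{equation}
This vertex algebra is generated by the functions, of weight $0$, and the elements $a_i=a_{i,-1}1$, of weight $1$. The defining relations are
\[
f_{(-1)}g=fg,\quad \d f=\d_if\,\d b^i,\quad [f_\lambda g]=0=[a_{i\,\lambda}a_j],\quad [a_{i\,\lambda}f]=\d_if .
\]
We write $db^i$ for $\d b^i$, so that $1$-forms are elements of weight $1$. The conformal element $a_{i,-1}db^i$ has central charge $2n$.

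A change of coordinates $\varphi$ lifts locally to isomorphisms $\varphi^*_\xi$, indexed by the $2$-forms $\xi$ with a prescribed differential. For the identity, $\xi$ is closed and $\mathrm{id}^*_\xi(a_i)=a_i-\frac12\iota_{\d_i}\xi$. Choose such lifts for an atlas of $M$. On triple intersections they fail to compose by automorphisms $\mathrm{id}^*_c$. The \v Cech cocycle $c$ of closed $2$-forms represents $\pm[\Tr(R\wedge R)]\in H^4(M;\bb C)$, where $R$ is the curvature of $TM$. If this class vanishes, that is if $p_1(M)=0$ rationally, the local algebras glue to a sheaf $\CDO_M$. It can be defined over $\bb R$, since all the gluing data can be chosen real.

\subsection{}\label{s.model}
Let $F$ be the vertex superalgebra of $n$ free fermions $\psi^r$ of weight $1/2$, normalized by $[\psi^r{}_\lambda\psi^s]=-2\delta^{rs}$. Our local model is
\[
\mV(U)=\CDO(U)\otimes F ,
\]
which is conformal of central charge $5n/2$. For a vector-valued function $v$ and a skew matrix-valued function $A$, put $\psi(v)=v_r\otimes\psi^r$ and $J(A)=-\frac14A_{rs}\otimes\psi^r_{-1/2}\psi^s$. Wick's theorem gives
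\begin{equation}\label{JJ}
\begin{gathered}
{}[J(A)_\lambda\psi(v)]=\psi(Av),\\
[J(A)_\lambda J(B)]=J([A,B])+\tfrac12\Tr(dA\cdot B)+\tfrac\lambda2\Tr(AB).
\end{gathered}
\end{equation}
Every element of weight $1$ is uniquely of the form
\begin{equation}\label{wt1}
x=a_{i,-1}X^i+J(A)+\alpha ,
\end{equation}
with $\alpha$ a $1$-form. The operator $x_{(0)}$ acts in weight $0$ as the vector field $\bar x=X^i\d_i$, and in weight $1/2$ as $\bar x+A$.

\subsection{}\label{s.gauge}
Let $h:U\to O_n(\bb C)$ be smooth. Put $\theta=dh\cdot h^{-1}=\theta_idb^i$ and $WZ_h=\frac13\Tr(\theta\wedge\theta\wedge\theta)$. We look for endomorphisms of $\mV(U)$ with $f\mapsto f$ and $\psi(v)\mapsto\psi(hv)$. The image of $a_i$ must act on functions as $\d_i$ and commute with $\psi(hv)$ for constant $v$. By (\ref{wt1}), this says exactly that it has the form
\[
\tilde a_i=a_i-J(\theta_i)+\mu_{ij}db^j .
\]
The only remaining relation is $[\tilde a_{i\,\lambda}\tilde a_j]=0$. In this bracket the $J$-terms cancel, because $\d_i\theta_j-\d_j\theta_i=[\theta_i,\theta_j]$. By (\ref{JJ}), what is left is
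\[
\lambda\big(\mu_{ij}+\mu_{ji}+\tfrac12\Tr\theta_i\theta_j\big)
+\big(\tfrac12\Tr(\d_l\theta_i\cdot\theta_j)+\d_i\mu_{jl}-\d_j\mu_{il}+\d_l\mu_{ij}\big)db^l .
\]
The first term vanishes if and only if $\mu_{ij}=-\frac14(\Tr\theta_i\theta_j+\zeta_{ij})$ for a $2$-form $\zeta$. The coefficient of $db^l$ is then
\begin{multline*}
-\tfrac14\Tr\big([\theta_i,\theta_j]\theta_l+\theta_j[\theta_i,\theta_l]+\theta_i[\theta_l,\theta_j]\big)-\tfrac14d\zeta(\d_i,\d_j,\d_l)\\
=\tfrac14(WZ_h-d\zeta)(\d_i,\d_j,\d_l).
\end{multline*}
The endomorphisms we want are therefore indexed by the solutions of $d\zeta=WZ_h$. Denote them by $\Phi_{h,\zeta}$. For $x\in\CDO(U)$ of weight $1$,
\begin{equation}\label{Phi}
\Phi_{h,\zeta}(x)=x-J(\theta(\bar x))-\tfrac14\Tr(\theta(\bar x)\cdot\theta)-\tfrac14\iota_{\bar x}\zeta .
\end{equation}
This formula does not involve coordinates.

The element $\Phi_{h,\zeta}J(A)$ differs from $J(hAh^{-1})$ by a $1$-form, and it is annihilated by $\tilde a_{i(1)}$. Hence the $1$-form is $\frac12\Tr(hAh^{-1}\cdot\theta)$. Substituting this in (\ref{Phi}) gives the composition law
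\begin{equation}\label{comp}
\Phi_{h,\zeta}\circ\Phi_{h',\zeta'}=\Phi_{hh',\zeta''},\qquad
\zeta''=\zeta+\zeta'-\Tr(\theta\wedge h\theta'h^{-1}).
\end{equation}
In particular $\Phi_{h,\zeta}$ is an automorphism, with inverse $\Phi_{h^{-1},-\zeta}$.

\subsection{}\label{s.exist}
A \emph{sheaf of Clifford CDOs} on $M$ is a sheaf $\V$ of vertex superalgebras whose components of weight $0$ and $1/2$ are the smooth functions and the complex vector fields, and which is locally isomorphic to $\mV$. In these two weights, the local isomorphisms are required to be given by coordinates and by orthonormal frames of $TM\otimes\bb C$. We call a local isomorphism a \emph{chart} if the coordinates are volume-preserving and the frame $e_1,\ldots,e_n$ is real and oriented. Composing with $\varphi^*_\xi\otimes1$ and $\Phi_{h,\zeta}$ shows that $M$ is covered by charts.

Suppose $p_1(M)=0$ rationally, and choose a $3$-form $H$ with $dH=-\Tr(R\wedge R)$. Take a finite good cover $\{U_\alpha\}$ with oriented orthonormal frames, transition functions $h_{\alpha\beta}$, and Levi-Civita connection forms $\omega_\alpha=h_{\alpha\beta}\omega_\beta h_{\alpha\beta}^{-1}-\theta_{\alpha\beta}$. Put
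\[
CS_\alpha=\Tr(\omega_\alpha\wedge d\omega_\alpha+\tfrac23\omega_\alpha\wedge\omega_\alpha\wedge\omega_\alpha),\qquad
\varpi_{\alpha\beta}=\Tr(\theta_{\alpha\beta}\wedge\omega_\alpha).
\]
Then $dCS_\alpha=\Tr(R\wedge R)$, and
\begin{equation}\label{descent}
\begin{gathered}
CS_\alpha-CS_\beta=WZ_{h_{\alpha\beta}}+d\varpi_{\alpha\beta},\\
\varpi_{\alpha\beta}+\varpi_{\beta\gamma}-\varpi_{\alpha\gamma}=-\Tr(\theta_{\alpha\beta}\wedge h_{\alpha\beta}\theta_{\beta\gamma}h_{\alpha\beta}^{-1}).
\end{gathered}
\end{equation}
Choose $2$-forms $B_\alpha$ with $dB_\alpha=CS_\alpha+H$, and let $\zeta_{\alpha\beta}=B_\alpha-B_\beta-\varpi_{\alpha\beta}$. By (\ref{descent}) and (\ref{comp}), the automorphisms $\Phi_{h_{\alpha\beta},\zeta_{\alpha\beta}}$ are defined and satisfy the cocycle condition. They glue the sheaves $\CDO_M|_{U_\alpha}\otimes F$ into a sheaf of Clifford CDOs. It is real if $H$, $B_\alpha$ and $\CDO_M$ are.

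\subsection{}\label{s.nec}
Conversely, let $\V$ be any sheaf of Clifford CDOs. By \S\ref{s.gauge}, its transition maps on a sufficiently fine good cover have the form $\Phi_{h,\zeta}\circ(\varphi^*_\xi\otimes1)$. The factors $\varphi^*_\xi\otimes1$ fail to compose by $\mathrm{id}^*_c\otimes1=\Phi_{1,2c}$, with $c$ as in \S\ref{s.CDO}. Since (\ref{Phi}) is coordinate-free, (\ref{comp}) and (\ref{descent}) show that the other factors fail to compose by $\Phi_{1,c'}$, where $c'$ is the \v Cech differential of $\zeta+\varpi$. The de Rham differential of $\zeta+\varpi$ is $CS_\alpha-CS_\beta$, so $c'$ also represents $\pm[\Tr(R\wedge R)]$. The cocycle condition for $\V$ says that $2c+c'=0$. Whatever the signs, it follows that $p_1(M)=0$ rationally.

\subsection{}\label{s.conformal}
The conformal elements of the charts agree on intersections. Indeed, in each chart $L_{-1}$ is the translation operator, $L_0$ is the weight, and for $x$ as in (\ref{wt1})
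\[
L_1x=\d_iX^i=\dv\bar x .
\]
None of these depends on the chart, and $L_m$ with $m>0$ vanishes on the generators in all other cases for reasons of weight. So the difference $w$ of two local conformal elements commutes with all generators. By skew-symmetry, $w$ is annihilated by the positive modes of $a_i$, $b^i$ and $\psi^r$. Up to constants, these are the derivatives with respect to all the variables of positive weight. Hence $w=0$.

Thus $\V$ is conformal of central charge $5n/2$. It is also fine: a partition of unity $\{\rho_\alpha\}$ acts through the modes $(\rho_\alpha)_0$. The same is true of any sheaf of $\V$-modules.

\subsection{}\label{s.ramond}
Let $S$ be the graded module of complex spinors, with $n$ even. (In \S\ref{s.form}-\S\ref{s.KO}, $n$ will be arbitrary and $S$ will be the real Clifford algebra $C\ell_n$.) Let $\Theta$ be the free supercommutative algebra on $a_{i,m},b^i_m,\psi^r_m$ for integers $m<0$, and put
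\[
\mS(U)=C^\infty(U)\otimes\Theta\otimes S .
\]
Here $\psi^r_0$ acts by Clifford multiplication and $[\psi^r_m,\psi^s_l]=-2\delta^{rs}\delta_{m,-l}$. This is the tensor product of $\CDO(U)$ with the Ramond module of $F$ \cite{FFR}. It is therefore a $\mV(U)$-module twisted by the parity automorphism, and all modes $x_m$ on it have $m\in\bb Z$. It is graded by the \emph{level} $k=L_0-n/16\in\bb Z_{\ge0}$, which $x_m$ lowers by $m$. It has the following universal property.
\stmt{univ}{Let $N$ be a twisted $\mV(U)$-module graded by nonnegative levels. Any even linear map $u:\mS_0(U)\to N_0$ that commutes with all $f_0$, $a_{i,0}$, $\psi^r_0$ extends uniquely to a homomorphism $\mS(U)\to N$.}

To prove this, set $u(\mu\phi)=\mu\,u(\phi)$ for monomials $\mu\in\Theta$ and $\phi\in\mS_0(U)$. It suffices to show that $u$ commutes with the modes of the generators. These modes move past $\mu$ by the same commutation relations in both modules, so we need only test them on $\phi$. The only case that is not immediate is $f_m$ with $m<0$. In either module, the relation $\d f=\d_if\,\d b^i$ gives, on level zero,
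\[
m f_m=\sum_{m\le l<0}l\,b^i_l\,(\d_if)_{m-l}.
\]
Induction on $|m|$ finishes the proof.

\subsection{}\label{s.spinor}
Fix $\V$, a good cover by charts, and lifts $\tilde h_{\alpha\beta}$ to $\mathrm{Spin}_n$ of the transition functions of the frames. Suppose there are nonzero constants $z_{\alpha\beta}$ such that $z_{\alpha\beta}\tilde h_{\alpha\beta}$ is a cocycle. This means that $w_2(M)$ vanishes in $H^2(M;\bb C^\times)$. Equivalently, $w_2(M)$ is the reduction of the Chern class of a flat line bundle, that is, of a torsion class. The cocycle defines a spinor bundle $S_M$, and each chart identifies $\mS_0$ with its sections.

The zero modes of the generators act on these sections in a way that is independent of the chart. For a function the action is multiplication, and in weight $1/2$ it is Clifford multiplication. For $x$ as in (\ref{wt1}), it is
\[
x_0=\bar x-\tfrac14A_{rs}\psi^r_0\psi^s_0 ,
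\]
which is the lift to spinors of the infinitesimal automorphism $x_{(0)}=\bar x+A$ of the orthogonal bundle $TM\otimes\bb C$. By (\ref{univ}), the transition maps of $S_M$ extend uniquely to the local modules. By uniqueness, the extensions satisfy the cocycle condition. We obtain a sheaf of twisted $\V$-modules $\cS$, the \emph{spinor module}, with $\cS_0$ the sheaf of sections of $S_M$. We write $\cS^\pm$ for its even and odd parts. The same local argument applies to arbitrary coordinates and complex frames.

Every sheaf of twisted modules that is locally isomorphic to $\mS$ arises in this way. On level zero, its transition maps differ from $\tilde h_{\alpha\beta}$ by even operators that commute with all $f$, $\d_i$ and $\psi^r_0$, and such operators are locally constant scalars. Together with \S\ref{s.exist}-\S\ref{s.nec}, this shows that the pair $(\V,\cS)$ exists if and only if $M$ is rationally string.

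\section{A Chiral Dirac Operator}

In this section we prove (\ref{dirac}). The sheaves $\cS_k$ are glued by differential operators, and $G_0$ is not elliptic in the ordinary sense. Both difficulties are handled by a suitable notion of order.

\subsection{}\label{s.element}
In a chart, an element of weight $3/2$ is uniquely of the form
\begin{equation}\label{G}
G=x_r\otimes\psi^r+C+\d u .
\end{equation}
Here $x_r\in\CDO(U)$ has weight $1$, $u$ has weight $1/2$, and $C$ is a combination, with functions as coefficients, of products of three distinct $\psi^r$. We have
\[
G_0|_{\cS_0}=\psi^r_0\,\bar x_r+C-\tfrac12u,\qquad L_1G=(\dv\bar x_r)\psi^r+u ,
\]
where $C$ and $u$ act by Clifford multiplication. The Dirac operator is $\psi^r_0e_r+\frac12(\dv e_r)\psi_0^r$ plus a cubic Clifford term. So there are local elements $G$ with $G_0|_{\cS_0}=D$. Each of them has $\bar x_r=e_r$ and $u=-(\dv e_r)\psi^r$, and is therefore primary.

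Choose such an element $G_\alpha$ in each chart and let $G=\sum_\alpha(\rho_\alpha)_{(-1)}G_\alpha$. The field of the $\alpha$-th term is the normally ordered product of $\rho_\alpha(z)$ and $G_\alpha(z)$, so its zero mode acts on $\cS_0$ as $\rho_\alpha D$. Hence $G_0|_{\cS_0}=D$. We call a global element with this property a \emph{Dirac element}. By (\ref{G}), the Dirac elements form an affine space over $\Gamma(T^*M\otimes TM\otimes\bb C)$. Fix one of them.

\subsection{}\label{s.order}
Give $a_{i,m}$, $b^i_m$, $\psi^r_m\in\Theta$ the \emph{charges} $1$, $-1$, $0$. Each level of $\Theta$ is finite dimensional. Say that a differential operator between levels of $\mS(U)$ is $O(\ell)$ if its component from charge $j$ to charge $j'$ has differential order at most $\ell+j-j'$. The component is required to vanish if this number is negative. These orders add under composition. An operator that is $O(-1)$ strictly lowers the charge, so if it preserves a level it is nilpotent there.

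Every $a_{i,m}$, including $a_{i,0}=\d_i$, is $O(1)$. The $\psi^r_m$ are $O(0)$, and the $b^i_m$ with $m\neq0$ are $O(-1)$. It follows from (\ref{taylor}) that
\begin{equation}\label{lead}
\begin{aligned}
f_0&=f+O(-2),& f_m&=\d_if\cdot b^i_m+O(-2)\quad(m\ne0),\\
\psi(v)_m&=v_r\psi^r_m+O(-1),\quad& x_m&=X^ia_{i,m}+O(0),
\end{aligned}
\end{equation}
for $x$ as in (\ref{wt1}). Likewise every $G_m$ is $O(1)$, and
\begin{equation}\label{G0}
G_0=\psi^r_0e_r+\delta+O(0),\qquad \delta=\sum_{m\ne0}e^i_r\,a_{i,-m}\psi^r_m ,
\end{equation}
where $e_r=e^i_r\d_i$.

\subsection{}\label{s.bundle}
Let $\Theta_M$ be the bundle with fiber $\Theta$ in which $a_{i,m}$, $b^i_m$, $\psi^r_m$ transform as $\d_i$, $db^i$, $e_r$. Each chart gives an isomorphism $\tau_\alpha$ from $\cS|_{U_\alpha}$ to the sheaf of sections of $\Theta_M\otimes S_M$. We claim that
\[
\tau_\alpha\tau_\beta^{-1}=1+O(-1).
\]
Indeed, $\tau_\beta^{-1}(\mu\otimes\phi)$ is obtained by applying a monomial $\mu$ in the modes of the chart $\beta$ to a spinor field $\phi$. Let $j$ be its charge. By (\ref{lead}), in the chart $\alpha$ this product of modes is the tensorial transform of $\mu$ plus an operator that is $O(j-1)$. Since $\phi$ has charge $0$, the component of the error in charge $j'$ has order at most $j-1-j'$ in $\phi$, as claimed.

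Now put $\tau=\sum_\alpha\rho_\alpha\tau_\alpha$. Then $\tau\tau_\beta^{-1}=1+O(-1)$ is unipotent on each level, so $\tau$ is a global isomorphism of sheaves. We use it to identify $\cS$ with the sections of $\Theta_M\otimes S_M$. Then (\ref{G0}) becomes
\begin{equation}\label{G0global}
G_0=D_\Theta+\delta+O(0).
\end{equation}
Here $D_\Theta$ is the Dirac operator twisted by the graded bundle $\Theta_M$ with its Levi-Civita connection. It preserves the charge, while $\delta$ is a bundle map that raises the charge by one.

\subsection{}\label{s.index}
Fix a level $k$, and let $\Theta^j_{M,k}$ be the part of $\Theta_M$ of level $k$ and charge $j$. Consider the Sobolev spaces
\[
\mc H^\sigma=\bigoplus_jH^{\sigma+j}(M,\Theta^j_{M,k}\otimes S_M).
\]
An operator that is $O(\ell)$ maps $\mc H^\sigma$ continuously to $\mc H^{\sigma-\ell}$. Let $P$ be a parametrix of $D_\Theta$ that preserves the charge, and put
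\[
D_t=(1-t)D_\Theta+tG_0=D_\Theta+t\delta+O(0),\qquad P_t=\sum_{l\ge0}P(-t\delta P)^l .
\]
The sum is finite because $\delta P$ raises the charge. The operators $P_t$, $D_tP_t-1$ and $P_tD_t-1$ all map $\mc H^\sigma$ to $\mc H^{\sigma+1}$. By Rellich's lemma, $D_t:\mc H^{\sigma+1}\to\mc H^\sigma$ is Fredholm for $0\le t\le1$. Moreover, $\phi$ is smooth whenever $D_t\phi$ is. Since smooth sections are dense, the kernel and cokernel are the same as on smooth sections.

It follows that $G_0:\Gamma(\cS^+_k)\to\Gamma(\cS^-_k)$ has the same index as the corresponding part of $D_\Theta$. The relation $\Sym_t\cdot\Lambda_{-t}=1$ shows that, in $K$-theory or $KO$-theory,
\begin{equation}\label{Kclass}
\sum_kq^k(\Theta^+_{M,k}-\Theta^-_{M,k})=\bigotimes_{m\ge1}(\Sym_{q^m}TM)^{\otimes2}\otimes\Lambda_{-q^m}TM=\bigotimes_{m\ge1}\Sym_{q^m}TM .
\end{equation}
The flat determinant line does not contribute to the Atiyah-Singer formula. Therefore
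\begin{equation}\label{index}
\sum_kq^{k-n/24}\ind\big(G_0:\Gamma(\cS^+_k)\to\Gamma(\cS^-_k)\big)=\frac{W(M)}{\eta(q)^n}.
\end{equation}
The exponent $k-n/24$ is the value of $L_0-c/24$, because $n/16-5n/48=-n/24$. The proof uses only that $G_0|_{\cS_0}$ has the principal symbol of $D$.

\subsection{}\label{s.form}
Now let $M$ be spin, of any dimension, with $p_1(M)=0$ rationally. Take $\V$ and $G$ real, $S=C\ell_n$ and $z_{\alpha\beta}=\pm1$. The constructions above apply, and they commute with right multiplication by $C\ell_n$.

The standard inner product on $S$ extends uniquely to a symmetric bilinear form $\langle\,,\rangle$ on $\Theta\otimes S$ for which, when $m\neq0$,
\[
a_{i,m}^\dagger=-a_{i,-m},\qquad (b^i_m)^\dagger=b^i_{-m},\qquad(\psi^r_m)^\dagger=-\psi^r_{-m}.
\]
It pairs charge $j$ with charge $-j$. Integrating it gives a form on the compactly supported sections of $\cS$ in each chart, and the first and third rules then hold for $m=0$ as well. From (\ref{taylor}) and (\ref{wt1}) we get
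\begin{equation}\label{adj}
f_m^\dagger=f_{-m},\qquad\psi(v)_m^\dagger=-\psi(v)_{-m},\qquad x_m^\dagger=-x_{-m}-(\dv\bar x)_{-m}.
\end{equation}
The divergence comes from reordering $a_{i,0}$ and $X^i_{-m}$. The rules (\ref{adj}) do not depend on the chart. They determine the form from its restriction to level zero, which is the $L^2$ product. Hence the local forms glue to a symmetric form $\mc B$ on $\Gamma(\cS)$.

Apply (\ref{adj}) to the three terms of (\ref{G}). The zero mode of $C$ is symmetric, and $(\d u)_0=-\frac12u_0$ is skew. The result is
\[
G_0^\dagger=G_0+\big((\dv\bar x_r)\psi^r+u\big)_0=G_0+(L_1G)_0=G_0 .
\]

\subsection{}\label{s.KO}
The form $\mc B$ is indefinite, so one more step is needed to identify the class of the kernel. Adjoints with respect to $\int\langle\,,\rangle$ preserve the classes $O(\ell)$. By \S\ref{s.bundle}, we thus have $\mc B(\phi,\phi')=\int\langle K\tau\phi,\tau\phi'\rangle$ with $K=1+O(-1)$ symmetric. Replace $\tau$ by $K^{1/2}\tau$, where the square root is a finite binomial series on each level. This preserves (\ref{G0global}) and turns $\mc B$ into $\int\langle\,,\rangle$. Now all the $D_t$ are symmetric for $\mc B$.

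Let $\iota$ be the parallel involution of $\Theta_M$ that exchanges $a_{i,m}$ and $-b^i_m$ in an orthonormal basis and fixes the $\psi^r_m$. Then $\mc B(\iota\,\cdot,\cdot)$ is positive definite. For this inner product, $D_\Theta$ is self-adjoint and $D_t^*=\iota D_t\iota$. Let $N$ be the charge operator and $\Lambda=(1+D_\Theta^2)^{1/2}$. Both $N$ and $\iota$ commute with $\Lambda$, and $\iota N=-N\iota$. By \S\ref{s.index}, on each level
\[
\iota\,\Lambda^{N-1/2}\,D_t\,\Lambda^{-N-1/2}
\]
is a norm-continuous path of bounded, self-adjoint, odd, $C\ell_n$-linear Fredholm operators on $L^2$. Their kernels are isomorphic to those of $D_t$ as graded $C\ell_n$-modules. The class of the kernel in $KO_n$ is constant along such a path \cite[\S III.10]{LM}. Reversing the grading of a module negates its class, so (\ref{Kclass}) gives
\[
\sum_kq^k\,[\ker G_0|_{\Gamma(\cS_k)}]=\ind_{KO}\Big(D\otimes\bigotimes_{m\ge1}\Sym_{q^m}TM\Big)\in KO_n[[q]].
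\]
This completes the proof of (\ref{dirac}).

\section{An Infinite Dimensional Dirac Complex}

The operator $G_0$ commutes with $L_0$ but not with the whole Virasoro algebra. In this section we multiply $G$ by an invertible field of weight $-1/2$. The zero mode of the product is a derivation that preserves the conformal element, and it yields (\ref{main}). We return to complex scalars and even $n$.

\subsection{}\label{s.Pi}
Write $y$ and $\pi$ for the generators $b$ and $a$ of $\CDO(\bb R)$. Consider the vertex subalgebra
\[
\Pi=\bigoplus_{p\in\bb Z}\Pi^p,\qquad\Pi^p=e^{py}\,\bb C[\pi_m,y_m:m<0].
\]
The currents $\pi$ and $\d y$ span a Heisenberg algebra with $\pi_{(1)}\d y=1$ and $\pi_{(1)}\pi=(\d y)_{(1)}\d y=0$. Give $\Pi$ the conformal element
\[
\pi_{-1}\d y+\d\kappa,\qquad\kappa=\tfrac12\pi+\tfrac n8\,\d y .
\]
The second term adds $-(m+1)\kappa_m$ to $L_m$ and $-12\,\kappa_{(1)}\kappa$ to the central charge. So the central charge is $2-3n/2$, and $e^y$ is primary of weight $-1/2$.

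We use the following construction of Li \cite{Li}. Let $x$ be an even primary current such that $x_{(1)}x$ is a scalar and $x_0$ is semisimple with eigenvalues in $\frac12\bb Z$. Replace each field $v(z)$ by the field of
\begin{equation}\label{Li}
z^{x_0}\exp\Big(\sum_{m\ge1}\frac{x_m}{-m}(-z)^{-m}\Big)v .
\end{equation}
This makes the vertex algebra a module over itself twisted by $\exp(2\pi\sqrt{-1}\,x_0)$.

Apply this to $x=\frac12\pi$, which is primary for $\pi_{-1}\d y$. We obtain a module $\Pi_{\rm tw}$, twisted by $(-1)^p$. In it, $\pi(z)$ is unchanged, $\d y$ has zero mode $\frac12$, and the field of $e^y$ is
\begin{equation}\label{ey}
z^{1/2}\,e^y\exp\Big(\sum_{m\ne0}y_mz^{-m}\Big).
\end{equation}
Grade the polynomial factor of $\Pi^p_{\rm tw}$ by level, as for $\Theta$. On level $k$,
\[
L_0=\big(k+\tfrac p2\big)-\big(\tfrac p2+\tfrac n{16}\big)=k-\tfrac n{16}.
\]

\subsection{}\label{s.dg}
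For $p\ge0$, let $\V^{(p)}$ and $\cS^{(p)}$ be the parts of $\V$ and $\cS$ with the parity of $p$. Put
\[
\tilde\cA=\bigoplus_{p\ge0}\V^{(p)}\otimes\Pi^p,\qquad
\tilde\cM=\bigoplus_{p\ge0}\cS^{(p)}\otimes\Pi^p_{\rm tw}.
\]
Then $\tilde\cA$ is a sheaf of conformal vertex superalgebras of central charge $5n/2+2-3n/2=n+2$. The two twists cancel on it, so $\tilde\cM$ is an ordinary $\tilde\cA$-module. The weight on $\tilde\cM$ is the total level.

The element $\mc J=G\otimes e^y$ is odd and primary of weight $1$. Its zero mode $Q=\mc J_{(0)}$ acts on $\tilde\cA$ and $\tilde\cM$ as an odd derivation that preserves the weight and raises $p$ by one. For the conformal element $\nu$, skew-symmetry gives
\[
Q\nu=-L_{-1}\mc J+\d L_0\mc J=0 .
\]

The terms with $p\ge2$ form a $Q$-stable ideal of $\tilde\cA$ and a $Q$-stable submodule of $\tilde\cM$. Let $\cA$ and $\cM$ be the quotients, graded by $p\in\{0,1\}$. On them $Q^2=0$ for reasons of degree, and all weights are nonnegative integers. Thus $\cA$ is a sheaf of dg conformal vertex algebras in the sense of \cite[\S3.7]{Ch1}, and $\cM$ is a sheaf of dg modules over it. Both are fine by \S\ref{s.conformal}.

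In weight zero, $\cA$ consists of the functions and the elements $\psi(v)\otimes e^y$. We identify the latter with $1$-forms by the metric. Then $Qf=(e_rf)\psi^r\otimes e^y=df$. The weight-zero part of $\cM$ is $\cS^+_0\oplus\cS^-_0\otimes e^y$, and by (\ref{ey}) the differential there is $G_0=D$. This proves part i of (\ref{main}).

\subsection{}\label{s.straight}
It remains to compute the cohomology. Identify $\Pi^1_{\rm tw}$ with $\Pi^0_{\rm tw}$ by means of $e^y$. We show that there is an isomorphism of complexes, preserving the weight,
\begin{equation}\label{straight}
(\cM,Q)\cong\big(\cS^+\xrightarrow{\;G_0\;}\cS^-\big)\otimes\Pi^0_{\rm tw}.
\end{equation}

Fix a weight $k$. For a monomial $\mu$ in the commuting operators $y_m$, $m\ne0$, let $|\mu|$ be the sum of its indices. Using the Virasoro operators of $\V$, define operators on the weight-$k$ part of $\cS\otimes\Pi^0_{\rm tw}$ by
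\[
G[\mu]=G_{-|\mu|}\otimes\mu,\qquad L[\mu]=L_{-|\mu|}\otimes\mu .
\]
They vanish if the positive indices of $\mu$ add up to more than $k$, or the negative ones to less than $-k$. In particular only finitely many are nonzero, and any product of them of total degree greater than $2k$ in the $y_m$ is zero. Since $G$ is primary,
\[
\big[L[\mu],G[\mu']\big]=\big(|\mu'|-\tfrac12|\mu|\big)\,G[\mu\mu'] .
\]

By (\ref{ey}), $Q=G[1]+\sum_{\mu\ne1}c_\mu G[\mu]$ for some constants $c_\mu$. Conjugate an operator of this form by the exponential of
\[
\sum_{\deg\mu=l,\ |\mu|\ne0}\frac{2c_\mu}{|\mu|}\,L[\mu].
\]
The result has the same form. The terms of degree $l$ with $|\mu|\ne0$ are removed, and the only other changes occur in degrees greater than $l$. Doing this for $l=1,\ldots,2k$ leaves only terms with $|\mu|=0$. So $Q$ is conjugate, by an even automorphism, to $G_0\otimes(1+Z)$, where $Z$ is nilpotent and preserves the level. Composing with $1\otimes(1+Z)^{-1}$ in degree $1$ gives (\ref{straight}).

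By (\ref{straight}) and \S\ref{s.index}, the weight spaces of $H^*(\Gamma(\cM))$ are finite dimensional. The factor $\Pi^0_{\rm tw}$ has the character of two free bosons, so (\ref{index}) gives
\[
\chr H^*(\Gamma(\cM))=q^{-(n+2)/24}\,\frac{W(M)}{\prod_m(1-q^m)^{n}}\cdot\frac1{\prod_m(1-q^m)^2}=\frac{W(M)}{\eta(q)^{n+2}}.
\]
This completes the proof of (\ref{main}).

\section{Comparison with the Complex Case}

This section identifies the spinor module of a complex manifold with a chiral Dolbeault complex, and then proves (\ref{nogo}).

\subsection{}\label{s.complex}
Let $M$ be a Hermitian manifold with a conformal sheaf of holomorphic CDOs $\CDO_{M,\xi}$, as in \cite[\S2.6]{Ch1}. In particular, the transition maps of the chosen holomorphic coordinates $w^i$ have locally constant Jacobian determinants. We use a smooth resolution of the kind introduced in \cite{Ch2}.

On a coordinate patch $U$, generate $F$ by fermions $c^i$ and $\chi_i$ with $[\chi_{i\,\lambda}c^j]=\delta_i^j$. Give them weights $0$ and $1$ for the moment, and fermion numbers $1$ and $-1$. Let $a_i$ and $\bar a_i$ correspond to $\d/\d w^i$ and $\d/\d\bar w^i$. Then $\CDO(U)\otimes F$ contains the holomorphic CDOs and, commuting with them, the antiholomorphic chiral de Rham algebra, with $c^i=d\bar w^i$. Glue the former by the transition maps of $\CDO_{M,\xi}$ and the latter by those of \cite{MSV}. These maps extend to smooth functions, because the transformed $a_i$ and $\bar a_i$ act on functions as the transformed vector fields. Call the resulting sheaf $\mc C$.

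Since the Jacobian determinants are locally constant, the elements $G'=\bar a_ic^i$ and $I=c^i\chi_i$ are global \cite[Theorem 4.2]{MSV}. Locally, the operator
\[
\dbar^{\rm ch}=G'_{(0)}=\sum_m\bar a_{i,-m}c^i_m
\]
is the sum of $\dbar$ and the Koszul differential $\bar w^i_m\mapsto c^i_m$, $\chi_{i,m}\mapsto\bar a_{i,m}$ on the variables with $m<0$. So $(\mc C,\dbar^{\rm ch})$ is a fine resolution of $\CDO_{M,\xi}$, and it computes the same cohomology as the complex of \cite{Ch1}.

Now add half the fermion number to the weight. The component of weight $1/2$ is then spanned by the $(0,1)$-forms and the $(0,1)$-vector fields, and the metric identifies it with $TM\otimes\bb C$. In this grading $\mc C$ is a sheaf of Clifford CDOs $\V$. Apply (\ref{Li}) to the multiple of $I$ that replaces $c^i(z)$ by $z^{-1/2}c^i(z)$ and $\chi_i(z)$ by $z^{1/2}\chi_i(z)$. This makes $\mc C$ a twisted $\V$-module that is locally isomorphic to $\mS$, with the original weight as level. By \S\ref{s.spinor}, it is the spinor module of $S_M=\Lambda^{0,*}$.

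The element $G'$ now has weight $3/2$, and $G'_0=\dbar^{\rm ch}$. Patching local combinations of the $a_i\chi_j$ as in \S\ref{s.element} gives an element $G''$ of weight $3/2$ and fermion number $-1$ whose zero mode has the symbol of $\dbar^*$ on level zero. Hence \S\ref{s.index} applies to $G=\sqrt2\,(G'+G'')$. In this case (\ref{index}) says that the character $W(M)/\eta(q)^n$ of the chiral Dolbeault cohomology is the index of $\dbar^{\rm ch}+G''_0$.

\subsection{}\label{s.nogo}
Consider a sheaf of CDOs with a conformal structure, in the sense of \cite{Ch2}, on a supermanifold of dimension $n|\ell$ with body $M$.\footnote{Some restriction on the vertex algebras is needed for the question to have content, since any positive energy Virasoro module can be placed inside a conformal vertex superalgebra by a square-zero extension.} Its central charge is $2(n-\ell)$. Its weight-zero component can be identified with the sections of $\Lambda E^*$, for a complex vector bundle $E$ of rank $\ell$.

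Let $Q$ be an odd weight-preserving derivation with $Q^2=0$. In weight zero it is a first-order operator on $\Lambda E^*$. Its symbol at $df|_x$ is multiplication by the odd element $\omega=Q(f)|_x$. We say that $Q$ is \emph{elliptic in weight zero} if, for some identification as above, this multiplication is exact for every nonzero real covector. Assume this, and assume that the central charge is at least $n$, so that $2\ell\le n$.

We first show that the linear part of $\omega$ is nonzero. Let $\Lambda=\Lambda E^*_x$. By exactness, $\cdots\to\Lambda\xrightarrow{\omega}\Lambda\xrightarrow{\omega}\Lambda$ is a minimal free resolution of $\Lambda/\omega\Lambda$. Hence $\mathrm{Ext}_\Lambda(\Lambda/\omega\Lambda,\bb C)$ is nonzero in every degree. For any $\Lambda$-module of finite length, this Ext is finitely generated over $\mathrm{Ext}_\Lambda(\bb C,\bb C)=\Sym E_x$, by induction on the length. So the generators $E_x$ cannot all act by zero. They act through the linear part of the differential in the minimal resolution, which is the linear part of $\omega$.

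Decompose $Q=Q_{-1}+Q_1+Q_3+\cdots$ by exterior degree. Then $Q_{-1}$ is contraction with a section $s$ of $E$, and $Q_1f=\varrho^*df$ for a bundle map $\varrho:E\to TM\otimes\bb C$. We have just shown that no nonzero real covector annihilates $\varrho(E)$. Therefore $\varrho(E)$ and its conjugate span $TM\otimes\bb C$. As $2\ell\le n$, the map $\varrho$ is injective and
\[
TM\otimes\bb C=\varrho(E)\oplus\overline{\varrho(E)} .
\]

The degree-$0$ part of $Q^2f=0$ says that $\varrho(s)=0$, so $s=0$. The degree-$2$ part then says that $Q_1^2f=0$. In a local frame, write $Q_1f=\vartheta^u\varrho_u(f)$ and $Q_1\vartheta^t=-\frac12C^t_{uv}\vartheta^u\vartheta^v$. The equation becomes $[\varrho_u,\varrho_v]=C^t_{uv}\varrho_t$. So $\varrho(E)$ is involutive, and $M$ admits a complex structure by the Newlander-Nirenberg theorem. This proves the first assertion of (\ref{nogo}).

\subsection{}\label{s.example}
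Let $M$ be the $3$-connected almost parallelizable $8$-manifold obtained by closing up the boundary connected sum of $28$ copies of the $E_8$-plumbing \cite{KM}. It is string, its signature is $224$, and its Euler characteristic is $226$. The signature theorem gives $p_2[M]=1440$. Hence $\hat A(M)=-1$, and $W(M)=-E_4$ by modularity.

An almost complex structure, compatible with either orientation, would have $c_1=c_3=0$ and $-2c_2=p_1=0$. It would then give $p_2[M]=2c_4[M]=\pm452$. So $M$ admits none.

A character of central charge $c$ lies in $q^{-c/24}\bb Z[[q]]$. If it equals $W(M)/\eta(q)^m=-q^{-m/24}+\cdots$ with $m\ge8$, then $c\ge8$, which \S\ref{s.nogo} excludes. This proves the second assertion of (\ref{nogo}). On the same manifold, (\ref{main}) provides a dg module whose cohomology has character $-E_4/\eta(q)^{10}$.

\end{document}
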